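\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{algorithm}{Algorithm}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Size}{\mathrm{Size}}
\newcommand{\Var}{\mathrm{Var}}
\title{Optimal prediction and outlier detection under unknown distribution shift}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study classification when the test distribution is an unknown reweighting of the training distribution, possibly mixed with outliers, and the test labels are unobserved. The weight function is known only to lie in a family $\W$. We determine the smallest expected size of a prediction set with finite-sample, distribution-free coverage. We need an overlap condition, but no convexity, complexity or identifiability assumption on $\W$. The answer is the value of an optimization problem over the \emph{sampling closure} of $\W$, and it can exceed the value suggested by identification. No valid method beats it at any sample size, and one valid method attains it in the limit. The same closure determines which regions can be flagged as outliers with false discovery rate control.

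For convex families, we also show that the methods valid under weighted exchangeability are exactly those that divide an error budget among the test points. Under label shift this gives a closed-form method that uses estimated weights and remains valid in finite samples. In a many-class example it attains a sharp threshold for the number of training points needed per class.
\end{abstract}

\section{Introduction}

We study multi-class prediction from a labeled training sample and an unlabeled test sample with different distributions. The test sample may overrepresent some classes or some parts of the feature space, and it may contain outliers that belong to no training class. For each test point we report a set of labels, and we may also flag the point as an outlier. The error guarantees should hold at every sample size and for every training distribution.

\citet{GT} posed this problem for a change in class proportions together with outliers. Their method, BCOPS, learns a score from the test sample and handles the unknown proportions by covering each class separately. They estimate the proportions in a second step, with an asymptotic justification, and they leave open how to allow for changes within the classes. The wider literature is divided in the same way. One can protect against every shift in a model, and so pay for shifts that the test sample plainly rules out. Or one can estimate the shift and, in general, lose the finite-sample guarantee. Confidence regions combine the two approaches in particular models. We ask what the best valid use of the test sample is, for any given model of the shift. Two examples show that the answer does not depend simply on whether the shift can be estimated.

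In the first example, $X$ is uniform on $[0,1]$ and $Y\in\{1,2\}$ is independent of $X$, with $\Pr(Y=2)=0.1$. We know that there are no outliers, that the law of $Y$ given $X$ does not change, and that the feature density ratio varies by at most a factor of two. In truth there is no shift. The population feature distributions reveal this, and the set $\{1\}$ has $90\%$ coverage. Yet every method with a finite-sample $90\%$ guarantee must report at least $1.45$ labels on average, however much data it has. This constant is exact.

In the second example, the number of classes $K$ is large, the class proportions may change arbitrarily, and a fraction $K^{-2/3}$ of the test points are outliers. The classes are well separated, but each has a small chance of producing a point that looks like an outlier. With two training and about two test points per class, no class weight can be estimated consistently. Still, one can find all the outliers, with probability tending to one, while controlling the false discovery rate (FDR) in finite samples. Class-wise conformal $p$-values would need of order $K^{2/3}$ training points per class.

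Our main result, Theorem~\ref{thm:limit}, answers the question for every family of weight functions that satisfies an overlap condition. It gives a lower bound on the size of valid prediction sets, a method that attains the bound, and a matching criterion for outlier detection. Theorem~\ref{thm:budget} describes all methods that are valid under weighted exchangeability, and Theorem~\ref{thm:many} treats label shift with few training points per class. Section~\ref{sec:methods} presents the model, earlier work and two general methods. Section~\ref{sec:anchor} gives the closed-form method for label shift. The theorems are stated in Section~\ref{sec:theory} and evaluated for several models in Section~\ref{sec:examples}. Proofs are in the Appendix.

\section{Models and methods}\label{sec:methods}

\subsection{A shift model with outliers}

Let $\Z=\R^p\times\{1,\dots,K\}$. We write $Pg=\int g\,dP$. The measure with density $w$ relative to $P$ is $wP$, and its feature marginal is $(wP)_X$. Functions of $x$ are also regarded as functions on $\Z$. The training points $Z_i=(X_i,Y_i)$, $i\le n$, are i.i.d.\ from $P$, with empirical measure $P_n$. Independently, the test points $Z_j'=(X_j',Y_j')$, $j\le N$, are i.i.d.\ from
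\begin{equation}\label{eq:model}
Q=wP+\epsilon\,(F_0\otimes\delta_0),\qquad w\in\W,\qquad \epsilon=1-Pw\in[0,\bar\epsilon].
\end{equation}
The label $0$ marks an outlier. The distributions $P$ and $F_0$ are arbitrary and unknown, and $w$ is unknown. Only the test features are observed. Their law is $G$ and their empirical measure is $G_N$.

The user chooses $\bar\epsilon\in[0,1]$ and $\W$. The choice $\bar\epsilon=0$ excludes outliers, and $\bar\epsilon=1$ allows any number. The family $\W$ consists of measurable functions $\Z\to[0,\infty)$. It contains the constant $1$ and is closed under multiplication by nonnegative numbers. For measurability, we assume that a countable subfamily $\W_0\ni0$ approximates each member arbitrarily well on every finite set. Here are four such families.
\begin{itemize}
\item[(W1)] Label shift with distortion: $w(x,k)\le\gamma w(x',k)$ for all $x,x',k$. The case $\gamma=1$ is label shift, the model of \citet{GT}. Larger $\gamma$ allows changes within each class.
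\item[(W2)] Smooth covariate shift: $w=w(x)$ and $w(x)\le e^{L\|x-x'\|}w(x')$.
\item[(W3)] Rough covariate shift: $w=w(x)$ and $w(x)\le\gamma w(x')$.
\item[(W4)] Joint exponential tilts: $w=c\exp\{\theta^\top\psi(x,y)\}$, with $\psi$ bounded and $\theta$ in a compact set containing $0$. This family need not be convex.
\end{itemize}

Fix $\alpha\in(0,1)$. A method, possibly randomized, reports sets $\widehat C_1,\dots,\widehat C_N$. It is \emph{valid} if
\begin{equation}\label{eq:valid}
\frac1N\sum_{j=1}^N\Pr\big(Y_j'\ne0,\ Y_j'\notin\widehat C_j\big)\le\alpha
\end{equation}
under every law of the form \eqref{eq:model}. When $\bar\epsilon=0$, this is the usual marginal coverage. The \emph{expected size} is $N^{-1}\sum_j\E|\widehat C_j|$. A method that flags outliers \emph{controls the FDR} if, under every such law, the expected fraction of inliers among the flagged points is at most $\alpha$. The fraction is zero when nothing is flagged.

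\subsection{The sampling closure and the oracle problem}

The \emph{sampling closure} $\V$ of $\W$ under $P$ is the set of functions $v\ge0$ with $Pv\le1$ such that, for every finite measurable partition of $\Z$ into sets $A$,
\begin{equation}\label{eq:closure}
\inf_{w\in\W}\sum_A\big|P_n(w\one_A)-P(v\one_A)\big|\longrightarrow0\quad\text{in probability}.
\end{equation}
Thus $v\in\V$ if the measure $vP$ can be imitated by reweighting a large training sample with a member of $\W$. By the law of large numbers, $\V$ contains every $w\in\W$ with $Pw\le1$. It can be larger, because the infimum is taken after the sample is drawn.

The members of $\V$ that agree with the test features form the set
\[
\I=\{v\in\V:\ (vP)_X\le G,\ \ Pv\ge1-\bar\epsilon\},
\]
which contains the true weight. Consider a rule $\phi:\Z\to[0,1]$ that excludes label $y$ at $x$ with probability $\phi(x,y)$. Its worst error over $\I$ and its size are
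\[
\Lambda(\phi)=\sup_{v\in\I}P(v\phi),\qquad \Size(\phi)=\sum_{y=1}^K G\{1-\phi(\cdot,y)\}.
\]
The oracle problem is
\begin{equation}\label{eq:oracle}
\Size^*=\inf\{\Size(\phi):\ \Lambda(\phi)\le\alpha\}.
\end{equation}

\subsection{Related work}

Weighted conformal prediction is valid when $w$ is known \citep{TBCR,PR}. With an estimated weight, the usual guarantees involve the estimation error \citep{LC}. Under unrestricted covariate shift, nontrivial finite-sample coverage is impossible \citep{QDT,YKT}. \citet{GCC}, \citet{JRC} and \citet{CGAD} protect against a whole family of shifts. Confidence regions for the weights restore validity for covariate shift \citep{Park} and label shift \citep{Si,LHM}. \citet{Choi} uses such a region to control an FDR over all class mixtures compatible with finitely many feature cells. Algorithm~\ref{alg:shift} follows this pattern, which goes back to \citet{BB}. We know of no earlier result that identifies the optimum over all valid methods for a general family. Our lower bound uses the device of treating a large sample as the population \citep{BCRT,ABB}.

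For a single inlier distribution, \citet{Bates} and \citet{MLMR} control the FDR with conformal $p$-values, and \citet{BLS} describe what can be identified about the outlier proportion. Bounding the number of inliers by a count in a region of typical points is the idea of \citet{Storey}.

Section~\ref{sec:budget} draws on several ideas. Data-dependent error budgets appear in conditional calibration \citep{FL,LFL}, and levels that vary with the features appear in \citet{CGC}. The quantities $e_j$ below are rescaled compound $e$-values \citep{WR,IWR}. \citet{JLS} use dual variables to obtain valid bounds under partial identification. Theorem~\ref{thm:budget}(a) extends the universality of conformal prediction \citep{VGS,TBR} to a batch of test points under unknown shift.

\subsection{ShiftSet}

Our first method applies to every $\W$ and $\bar\epsilon$. Fix nested partitions $\A_1,\A_2,\dots$ of $\R^p$ that generate the Borel sets, with $|\A_l|\le l$. The sets $A\times\{y\}$ with $A\in\A_l$ are the \emph{cells of level $l$}.

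\begin{algorithm}[ShiftSet]\label{alg:shift}
Let $m$ be the largest integer with $9Km^7\le\min(n,N)$. If $m<3/\alpha$, report all labels and flag nothing. Otherwise proceed as follows.
\begin{enumerate}
\item For $w\in\W$ put $\tilde w=\min(w,m^2)$ and $\beta(w)=N^{-1}\sum_j\max_y\{1-m^2/w(X_j',y)\}_+$. Call $w$ \emph{plausible} if
\[
P_nw<m,\qquad \sum_{A\in\A_m}\{(\tilde wP_n)_X(A)-G_N(A)\}_+<\frac1m,\qquad P_n\tilde w+\beta(w)>1-\bar\epsilon-\frac1m .
\]
Let $\widehat\Lambda(\phi)=1/m+\sup\{P_n(\tilde w\phi)+\beta(w): w\text{ plausible}\}$, with $\sup\emptyset=0$.
\item Consider the rules $\phi$ that are constant on cells of level $m$, take values in $\{0,1/m,\dots,1\}$, and satisfy $\widehat\Lambda(\phi)\le\alpha-2/m$. Use one that minimizes $\sum_yG_N\{1-\phi(\cdot,y)\}$. If there is none, use $\phi=0$.
\item Consider the unions $O$ of members of $\A_m$ with $\widehat\Lambda(\one_O)\le(\alpha-2/m)G_N(O)$. Flag the test points in one that maximizes $G_N(O)$. If there is none, flag nothing.
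\end{enumerate}
\end{algorithm}

The term $\beta(w)$ accounts for test points whose weights are too large for the training sample to represent. With it, validity needs no assumption on the size of the weights.

\begin{proposition}\label{prop:shift}
ShiftSet is valid and controls the FDR, for all $n$ and $N$.
\end{proposition}

ShiftSet serves to attain \eqref{eq:oracle} in full generality. Its confidence margins are far too wide for practical use. The next construction has no such margins.

\subsection{BudgetSet}\label{sec:budget}

Write the observed data as $D=(T,x_1',\dots,x_N')$, where $T$ is the unordered training sample. Adding a labeled test point $(x_j',y)$ to $T$ gives a \emph{bag} $B$ of $n+1$ points. For $u=(x_u,y_u)\in B$, let $D^u$ be the data set in which $x_u$ is the $j$th test feature, $B\setminus\{u\}$ is the training sample, and the other test features $x'_{-j}$ are unchanged. Sums over a bag count multiplicities.

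Call a law of the labeled data \emph{$\W$-exchangeable} if the following holds for each $j$. Given that $Y_j'\ne0$, and given the bag $T\cup\{Z_j'\}$ and $X'_{-j}$, the point $Z_j'$ is drawn from the bag with probabilities proportional to some $w\in\W$. This $w$ may depend on $j$ and on the conditioning values. The laws \eqref{eq:model} have this property: given $Y'_j\neq0$, the law of $(Z_j',Z_1,\dots,Z_n)$ is proportional to $w(z_0)P^{n+1}(dz_0,\dots,dz_n)$, independently of $X'_{-j}$. Under label shift, the property also holds with fixed training class sizes.

A \emph{budget} is a collection of measurable functions $b_j(D)\ge0$ with $\sum_jb_j(D)\le1$. It may depend on all the data in any way. We say that measurable functions $e_j(y;D)\in[0,\infty)$ are \emph{within the budget} if
\begin{equation}\label{eq:within}
\sum_{u\in B}w(u)\,e_j(y_u;D^u)\ \le\ \sum_{u\in B}w(u)\,b_j(D^u)\qquad\text{for all } j,\ B,\ x'_{-j}\text{ and } w\in\W .
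\end{equation}

\begin{proposition}\label{prop:budget}
If $e$ is within some budget, then under every $\W$-exchangeable law
\begin{equation}\label{eq:evalue}
\sum_{j=1}^N\E\big[e_j(Y_j';D)\one\{Y_j'\ne0\}\big]\le1 .
\end{equation}
Hence excluding $y$ from $\widehat C_j$ with probability $\min\{1,\alpha Ne_j(y;D)\}$ gives \eqref{eq:valid}. Flagging any set $\mathcal F$ such that $\min_ye_j(y;D)\ge1/(\alpha|\mathcal F|)$ for all $j\in\mathcal F$ gives FDR at most $\alpha$.
\end{proposition}

\begin{algorithm}[BudgetSet]\label{alg:budget}
On separate data, fit a rule $\phi$ and a function $h(x)>0$ by any method. For each $j$ and $y$, let $B=T\cup\{(X_j',y)\}$ and $h_{-j}=\sum_{l\ne j}h(X_l')$. Apply Proposition~\ref{prop:budget} with
\[
e_j(y;D)=\phi(X_j',y)\ \inf_{w\in\W}\frac{\sum_{u\in B}w(u)\,h(x_u)/\{h(x_u)+h_{-j}\}}{\sum_{u\in B}w(u)\phi(u)} .
\]
The infimum is over $w$ with a positive denominator, and $e_j(y;D)=0$ if $\phi(X_j',y)=0$.
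\end{algorithm}

The infimum depends only on $B$ and $X'_{-j}$, so these values are within the budget $b_j=h(X_j')/\sum_lh(X_l')$. A good $h$ has a small average over the test features, yet its mean exceeds that of $\phi$ under every shift. Such an $h$ bounds the unobserved error by an observable quantity.

\section{Label shift with many classes}\label{sec:anchor}

We now take $\W$ to be label shift. Let $F_k$ be the feature distribution of class $k$, $\tilde\pi_k$ its test proportion, and $n_k$ its training size. BudgetSet takes a minimum over the classes, which is wasteful when the $n_k$ are small. A budget that adapts to the training sample avoids this loss.

Fix disjoint sets $S_1,\dots,S_K\subset\R^p$, for instance the regions where a separately trained classifier confidently predicts each class. \citet{GT} use regions of this kind to estimate $\tilde\pi$. For validity we assume nothing about them. Call $(x,k)$ an \emph{anchor} if $x\in S_k$. Let $M(O)$ be the number of test features in $O$, let $M_k=M(S_k)$, and let $H_k$ be the number of training anchors of class $k$.

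Let $R\subset\Z$ contain no anchors, and let $A_k(R)$ count the training points of class $k$ in $R$. We estimate the number of test inliers in $R$ by $V(R)$, and define a corrected version $V_y(R)$ for each label:
\begin{equation}\label{eq:V}
V(R)=\sum_k\frac{M_kA_k(R)}{H_k+1},\qquad
V_y(R)=\sum_{k\ne y}\frac{M_kA_k(R)}{H_k+1}+\frac{(M_y+1)\{A_y(R)+1\}}{H_y}.
\end{equation}
Here $V_y=\infty$ if $H_y=0$. The estimated weight $M_k/(H_k+1)$ has the form of the capture--recapture estimate of \citet{Chapman}. The correction is what $V$ becomes when a test point of class $y$ in $R$ trades places with a training anchor of that class.

\begin{algorithm}[AnchorSet]\label{alg:anchor}
Fix scores $\sigma(x,y)$ and $\sigma_0(x)$, large for atypical points, and a finite set of thresholds.
\begin{enumerate}
\item For real $t$ let $R_t=\{(x,y):x\notin S_y,\ \sigma(x,y)\ge t\}$. Exclude $y$ from $\widehat C_j$ if $X_j'\notin S_y$ and $V_y(R_{\sigma(X_j',y)})\le\alpha N$.
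\item Let $O_t=\{x\notin\bigcup_kS_k:\sigma_0(x)\ge t\}$, identified with $O_t\times\{1,\dots,K\}$. Let $t^+$ be the least threshold with $\max_yV_y(O_t)\le\alpha M(O_t)$, and $t^-$ the least with $V(O_t)\le\alpha M(O_t)$. If $t^+$ exists, flag all test points in $O_{t^+}$ with probability $M(O_{t^+})/M(O_{t^-})$. Otherwise flag nothing.
\end{enumerate}
\end{algorithm}

\begin{proposition}\label{prop:anchor}
Under every $\W$-exchangeable law for label shift, AnchorSet satisfies \eqref{eq:valid} and has FDR at most $\alpha$.
\end{proposition}

\begin{remark}
The randomization in step 2 is a form of the pruning in \citet{FL} and \citet{JC}. It has no effect when $t^+=t^-$, and in particular when there is only one threshold.
\end{remark}

\section{Optimality of the methods}\label{sec:theory}

\subsection{The optimal size and the detectable outliers}

We fix a law of the form \eqref{eq:model} and let $\min(n,N)\to\infty$. The following assumption concerns this law only. The methods do not need it for validity and are not given $\Gamma$.

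\begin{assumption}[Overlap]\label{ass:overlap}
There is a measurable $\Gamma:\Z\to[1,\infty)$ with $P\Gamma<\infty$ such that, with probability tending to one, $w(z)\le\Gamma(z)P_nw$ for all $z\in\Z$ and all $w\in\W$.
\end{assumption}

\begin{remark}
The assumption limits how unequal the weights can be, but not the complexity of $\W$. For (W1) it holds with $\Gamma=2\gamma/\min_kP(Y=k)$ if every class has positive probability. For (W2) it holds with $\Gamma(x)=2e^{L\|x\|}/Pe^{-L\|X\|}$ if $Pe^{L\|X\|}<\infty$. For (W3) and (W4) it always holds, with $\Gamma$ constant.
\end{remark}

\begin{theorem}\label{thm:limit}
Under Assumption~\ref{ass:overlap}, for any $\W$ and $\bar\epsilon$:
\begin{enumerate}
\item[(a)] For all $n$ and $N$, every valid method has expected size at least $\Size^*$.
\item[(b)] The expected size of ShiftSet converges to $\Size^*$.
\item[(c)] Let $O\subset\R^p$ be measurable. If $\Lambda(\one_O)<\alpha G(O)$, then ShiftSet flags at least $NG(O)-o_p(N)$ points. If $\Lambda(\one_O)>\alpha G(O)$, then no sequence of methods controlling the FDR flags exactly the test points in $O$, even up to $o_p(N)$ exceptions.
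\end{enumerate}
\end{theorem}

The lower bounds also apply to methods designed with knowledge of $P$ and $G$, provided that they remain valid under all other laws. ShiftSet uses no such knowledge.

\subsection{Completeness of budgets}

\begin{theorem}\label{thm:budget}
Let $\W$ be convex and let $\bar\epsilon=1$.
\begin{enumerate}
\item[(a)] If $e$ satisfies \eqref{eq:evalue} under every $\W$-exchangeable law, then it is within some budget.
\item[(b)] Under Assumption~\ref{ass:overlap}, for each $\delta>0$ there are $\phi$ and $h$ for which the expected size of BudgetSet is eventually at most $\Size^*+\delta$.
\end{enumerate}
\end{theorem}

\begin{remark}
Suppose a method ignores the order of the training points and satisfies \eqref{eq:valid} under all $\W$-exchangeable laws. Part (a), applied to $e_j(y;D)=\Pr(y\notin\widehat C_j\mid D)/(\alpha N)$, shows that it arises from Proposition~\ref{prop:budget}. For $N=1$ we may take $b_1=1$, and under label shift \eqref{eq:within} then says that every class is covered separately. So class-wise coverage is forced with one test point, and any gain comes from moving the budget between test points.
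\end{remark}

\subsection{The number of training points per class}

Return to label shift, with fixed class sizes $n_k\ge1$ and $a_k=F_k(S_k)>0$. For a fixed set $R$ containing no anchors, put
\[
\bar\pi_k=\frac{G(S_k)}{a_k},\qquad \mu=N\sum_k\bar\pi_kF_k\{x:(x,k)\in R\},\qquad \kappa=\frac{1+\max_kN\bar\pi_k/n_k}{\min_ka_k}.
\]
If only class $k$ falls in $S_k$, then $\bar\pi_k=\tilde\pi_k$. When this holds for all $k$, $\mu$ is the expected number of test inliers in $R$.

For the threshold we use the following example. The sets $O,S_1,\dots,S_K$ are disjoint, $F_0$ is supported on $O$, and $U_k$ is a distribution on $S_k$. Let
\begin{equation}\label{eq:example}
F_k=(1-q)U_k+qF_0,\qquad \tilde\pi_k=\frac{1-\epsilon}K,\qquad n_k=r,\qquad N=Kr,\qquad 0<q\le\frac{\alpha\epsilon}2 .
\end{equation}
All parameters except $\alpha$ may vary as $K\to\infty$, subject to $N\epsilon/\log^2K\to\infty$.

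\begin{theorem}\label{thm:many}
\begin{enumerate}
\item[(a)] For $0<\eta\le1/3$, with probability at least $1-3\eta-\sum_k(1-a_k)^{n_k}$,
\[
\max_yV_y(R)\le\mu+\sqrt{5\kappa\mu/\eta}+152\,\kappa\log^2(K/\eta).
\]
\item[(b)] In example \eqref{eq:example}, if $Kq^r\to0$, then AnchorSet with the single region $O$ flags every outlier with probability tending to one. If $Kq^r\to\infty$, then every method that controls the FDR under label shift, with $r$ training points per class, flags nothing with probability at least $1-\alpha-o(1)$.
\end{enumerate}
\end{theorem}

Thus the threshold is $r=\log K/\log(1/q)$. By (a), when the anchor regions are pure and $\kappa$ is bounded, the bounds $V_y$ exceed the true expected count by only a vanishing fraction once $\mu\gg\log^2K$. It suffices that every class has an anchor. No individual weight has to be accurate.

\section{Examples}\label{sec:examples}

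\subsection{Label shift with changes within classes}

Consider (W1), with all classes of positive probability. If $A$ and $A'$ lie in the same class, the sample mean of any $w\in\W$ over $A$ is at most $\gamma$ times its sample mean over $A'$. By \eqref{eq:closure}, the population means of each $v\in\V$ obey the same bound. Hence $\V=\{w\in\W:Pw\le1\}$, up to null sets. Theorem~\ref{thm:limit} therefore gives an optimal method that tolerates bounded changes in the class densities. For $\gamma=1$,
\[
\Lambda(\phi)=\max\Big\{\sum_k\pi_kF_k\phi(\cdot,k):\ \pi\ge0,\ \sum_k\pi_kF_k\le G,\ \sum_k\pi_k\ge1-\bar\epsilon\Big\}.
\]
The BCOPS oracle replaces this by the larger quantity $\max_kF_k\phi(\cdot,k)$, in return for class-wise coverage.

The second example of the Introduction is \eqref{eq:example} with $\epsilon=K^{-2/3}$ and $q=\alpha\epsilon/2$. There $r=2$ suffices and $r=1$ does not. Nonrandomized class-wise conformal $p$-values are at least $1/(r+1)$. The Benjamini--Hochberg procedure can therefore make between $1$ and $2N\epsilon$ discoveries with them only if $r+1\ge1/(2\alpha\epsilon)$.

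\subsection{Smooth and rough families}

For (W2) with $Pe^{L\|X\|}<\infty$, and for (W4), the class $\{w\in\W:w\le3\Gamma\}$ is compact in $L^1(P)$ and has finite bracketing numbers. For (W2) this follows from the Arzel\`a--Ascoli theorem on a large ball and the integrability of $\Gamma$ outside it. The uniform law of large numbers then gives $\V=\{w\in\W:Pw\le1\}$. Under (W2), if no outliers are actually present, each $v\in\I$ is at most the true $w$. Then $\Lambda(\phi)=P(w\phi)$, and not knowing the shift costs nothing in the limit.

Family (W3) behaves differently. Suppose $X$ has no atoms. The training features are then distinct, so any function of $(x,y)$ agrees on the sample with a function of $x$. Together with the comparison of means above, this gives
\[
\V=\{v(x,y)\ge0:\ Pv\le1,\ \operatorname{ess\,sup}v\le\gamma\operatorname{ess\,inf}v\}.
\]
The knowledge that only the covariates shift is of no use here. In the first example of the Introduction, $\alpha=0.1$ and $\gamma=2$. The largest probability that a member of $\I$ gives to class 2 is $2/11$, attained by a weight that depends on $y$ alone. This weight forces $9\,G\phi(\cdot,1)+2\,G\phi(\cdot,2)\le1.1$, and $\phi=0.55\cdot\one\{y=2\}$ is feasible. Hence $\Size^*=1.45$. Under (W2), the same data have $\Size^*=1$.

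\section{Discussion}

We have found the limit of valid prediction under an unknown reweighting with outliers, and described the methods that are valid under weighted exchangeability. Several questions are not settled here.
\begin{enumerate}
\item Theorem~\ref{thm:limit} gives no rate, and ShiftSet can be hard to compute. Theorem~\ref{thm:budget}(b) shows that good inputs for BudgetSet exist, but does not say how best to fit them.
\item Without overlap our methods remain valid, but we do not know the optimal size in general.
\item Model \eqref{eq:model} does not include transformations of the features, such as the affine maps suggested by \citet{GT}. These would need a different closure.
\item When the anchor regions are impure, AnchorSet is conservative. The optimum for many overlapping classes with few training points each is open.
\end{enumerate}

\appendix
\section{Proofs of Propositions \ref{prop:shift}--\ref{prop:anchor}}

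For finite measures on $\Z$, let $\|\nu-\nu'\|_l=\sum_A|\nu(A)-\nu'(A)|$, summed over the at most $Kl$ cells of level $l$.

\subsection{Proof of Proposition \ref{prop:shift}}

Assume $m\ge3/\alpha$, and let $w$ be the true weight. Put $Q_N=N^{-1}\sum_j\one\{Y_j'\ne0\}\delta_{Z_j'}$ and $\tilde Q_N=\min(1,m^2/w)\,Q_N$. Then $(\tilde Q_N)_X\le G_N$, and $Q_N-\tilde Q_N$ is a nonnegative measure of mass at most $\beta(w)$.

For each cell $A$, both $\tilde Q_N(A)$ and $(\tilde wP_n)(A)$ have mean $(\tilde wP)(A)$. Their variances are at most $(wP)(A)/N$ and $m^2(wP)(A)/n$. Let $\Delta=\|\tilde Q_N-\tilde wP_n\|_m+|Q_N(\Z)-Pw|$. By Cauchy--Schwarz,
\[
\E\Delta\le\sqrt{Km/N}+\sqrt{Km^3/n}+1/\sqrt N\le m^{-2}.
\]
By Markov's inequality, $\Delta<1/m$ and $P_nw<m$ with probability at least $1-2/m$. On this event $w$ is plausible: the second condition follows from $(\tilde Q_N)_X\le G_N$, and the third from $P_n\tilde w+\beta(w)\ge Pw-\Delta$. Moreover, every rule $\phi$ that is constant on cells of level $m$ satisfies
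\[
Q_N\phi\le P_n(\tilde w\phi)+\Delta+\beta(w)\le\widehat\Lambda(\phi).
\]
So on this event, both the error of the chosen rule and the fraction of inliers among the flagged points are at most $\alpha-2/m$. Both are always at most one. Taking expectations completes the proof. \qed

\subsection{Proof of Proposition \ref{prop:budget}}

Condition on $Y_j'\ne0$, the bag and $X'_{-j}$. The conditional means of $e_j(Y_j';D)$ and $b_j(D)$ are the two sides of \eqref{eq:within}, divided by $\sum_uw(u)$. Hence the left side of \eqref{eq:evalue} is at most $\E\sum_jb_j(D)\le1$. The average error of the sets and the fraction of inliers in $\mathcal F$ are both at most $\alpha\sum_je_j(Y_j';D)\one\{Y_j'\ne0\}$, after averaging over any randomization. \qed

\subsection{Proof of Proposition \ref{prop:anchor}}

Suppose that each data set $D$ determines a set $R(D)$ containing no anchors and a number $c(D)>0$, with two properties.
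\begin{enumerate}
\item[(i)] $V(R(D))\le c(D)$, where $V$ is computed from $D$.
\item[(ii)] The pair $(R,c)$ is unchanged if a test feature in $S_k$ is exchanged with the feature of a training anchor of class $k$.
\end{enumerate}
By (i), the functions
\[
b_j(D)=\frac1{c(D)}\sum_k\one\{x_j'\in S_k\}\frac{A_k(R(D))}{H_k+1}
\]
form a budget. If $x_j'\in S_y$ or $H_y=0$, put $e_j(y;D)=0$. Otherwise let $D'$ be obtained by exchanging $(x_j',y)$ with a training anchor of class $y$, and put $e_j(y;D)=\one\{(x_j',y)\in R(D')\}/c(D')$. By (ii), the choice of anchor does not matter.

For label shift it suffices to check \eqref{eq:within} for the indicator of each class $y$. Suppose that the bag contains $H$ anchors of class $y$. If $H=0$, the left side is zero. Otherwise, by (ii), the data sets $D^u$ for these $H$ anchors share one pair $(R,c)$. Let $A$ be the number of class-$y$ points of the bag in $R$. The left side of \eqref{eq:within} equals $A/c$. For each of the anchors $u$, the data set $D^u$ has $H_y=H-1$ and $A_y(R)=A$, so $b_j(D^u)=A/(Hc)$. The right side is therefore at least $A/c$, and \eqref{eq:evalue} holds.

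For the prediction sets take $c=\alpha N$ and $R(D)=\{(x,y):x\notin S_y,\ V(R_{\sigma(x,y)})\le\alpha N\}$. Property (ii) is immediate. For (i), if $R(D)$ contains training points, let $t$ be their least score. Then $V(R(D))\le V(R_t)\le\alpha N$. Now let $t=\sigma(x_j',y)$. Passing from $D$ to $D'$ raises $M_y$ and $A_y(R_t)$ by one, lowers $H_y$ by one, and raises no other $M_k$. So $V(R_t)$ computed from $D'$ is at most $V_y(R_t)$ computed from $D$. Thus AnchorSet excludes $y$ only when $e_j(y;D)=1/(\alpha N)$, which proves \eqref{eq:valid}.

For the flags, let $\tau(D)$ be the least threshold with $V(O_t)\le\alpha\{M(O_t)+1\}$. Take $R=O_\tau$ and $c=\alpha\{M(O_\tau)+1\}$, or $R=\emptyset$ and $c=1$ if there is no such threshold. Properties (i) and (ii) hold. Let $x_j'\in O_{t^+}$ and fix $y$. For $t\le t^+$, the values of $V(O_t)$ and $M(O_t)+1$ in $D'$ equal those of $V_y(O_t)$ and $M(O_t)$ in $D$. Since $V\le V_y$, it follows that $t^-\le\tau(D')\le t^+$. Hence $e_j(y;D)\ge1/\{\alpha M(O_{t^-})\}$. Averaging over the randomization, and counting zero when $t^+$ does not exist,
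\[
\mathrm{FDR}=\E\,\frac{\#\{j:Y_j'\ne0,\ X_j'\in O_{t^+}\}}{M(O_{t^-})}\le\alpha\sum_j\E\big[e_j(Y_j';D)\one\{Y_j'\ne0\}\big]\le\alpha. \qed
\]

\section{Proofs of Theorems \ref{thm:limit}--\ref{thm:many}}

We begin with two lemmas, both under Assumption~\ref{ass:overlap}. Let $\Omega_n$ be the event in that assumption. Define the metric $d(\nu,\nu')=\sum_{l\ge1}2^{-l}\|\nu-\nu'\|_l$, and identify a density $v$ with the measure $vP$.

The set $\C=\{v:0\le v\le\Gamma,\ Pv\le1\}$ is compact for $d$. Indeed, any sequence has a subsequence that converges on every cell. The limit is finitely additive and dominated by $\Gamma P$, so it extends to a measure in $\C$. Every bounded measurable $g$ can be approximated in $L^1(\Gamma P)$ by functions constant on the cells of some level. This has two consequences. First, $v\mapsto P(vg)$ is continuous on $\C$. Second, since $P_n(\Gamma|g-g'|)\to P(\Gamma|g-g'|)$ for each approximation $g'$, we have:
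\begin{itemize}
\item[($*$)] For each $\delta>0$ there is $\delta'>0$ such that, with probability tending to one, $|P_n(wg)-P(vg)|\le\delta$ for all functions $0\le w,v\le3\Gamma$ with $d(wP_n,vP)\le\delta'$.
\end{itemize}

The first lemma is a law of large numbers for families that need not be Glivenko--Cantelli.

\begin{lemma}\label{lem:lln}
The set $\V$ is a compact subset of $\C$, each $v\in\V$ satisfies $v\le\Gamma\cdot Pv$ almost everywhere, and
\[
\sup\{d(wP_n,\V):\ w\in\W,\ P_nw\le1\}\longrightarrow0\quad\text{in probability}.
\]
\end{lemma}

\begin{proof}
On $\Omega_n$ we have $P_n(w\one_A)\le P_nw\cdot P_n(\Gamma\one_A)$. Applying \eqref{eq:closure} to the partition $\{A,A^c\}$ gives $P(v\one_A)\le Pv\cdot P(\Gamma\one_A)$ for $v\in\V$. This proves the bound on $v$ and shows that $\V\subset\C$.

Let $\mathcal U=\{w\in\W_0:w\le3\Gamma\}$, and for $v\in\C$ put $\rho_n(v)=\inf_{w\in\mathcal U}d(wP_n,vP)$. Then $\rho_n\le1$, because $0\in\mathcal U$. On $\Omega_n$, $\rho_n(v)$ equals the infimum over all of $\W$: a weight with $P_nw>3$ has distance more than $2$, and every other weight is at most $3\Gamma$.

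We show that $\rho_n(v)$ converges. For $n'\ge n$, choose $w\in\mathcal U$ nearly attaining $\rho_{n'}(v)$, as a function of the unordered sample of size $n'$. Given that sample, $Z_1,\dots,Z_n$ are drawn from it without replacement. Split $w$ according to whether $\Gamma\le n^{1/4}$, and bound the variance of the bounded part. For each cell $A$ this gives
\[
\E|P_n(w\one_A)-P_{n'}(w\one_A)|\le\eta_n:=3n^{-1/4}+6P(\Gamma\one\{\Gamma>n^{1/4}\}),
\]
and $\eta_n\to0$. Summing over cells and levels,
\[
\E\{\rho_n(v)-\rho_{n'}(v)\}_+\le2K\eta_n\qquad(n'\ge n).
\]
Hence $\limsup\E\rho_n(v)\le\liminf\E\rho_n(v)$, so the means converge. The identity $|x|=2x_+-x$ then shows that $\rho_n(v)$ is Cauchy in $L^1$. Changing finitely many observations changes $\rho_n(v)$ by $O(1/n)$, so the limit is a constant $\rho(v)$ by Kolmogorov's zero--one law. The functions $\rho_n$ are $1$-Lipschitz and $\C$ is compact. Therefore $\rho$ is continuous and $\sup_\C|\rho_n-\rho|\to0$ in probability. By \eqref{eq:closure} and ($*$), $\V=\{v\in\C:\rho(v)=0\}$, which is compact.

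Finally, work on $\Omega_n$ and let $P_nw\le1$, so that $w\le\Gamma$. On each cell $A$ of level $l$, put $v=\Gamma\min\{1,P_n(w\one_A)/P(\Gamma\one_A)\}$, with $v=0$ on null cells. Then $v\in\C$ and
\[
\rho_n(v)\le d(wP_n,vP)\le\|\Gamma P_n-\Gamma P\|_l+2^{1-l}.
\]
The right side does not depend on $w$, and it tends to zero in probability if $l\to\infty$ slowly enough. So $\rho(v)\to0$ uniformly in $w$. By compactness, $\rho$ is bounded away from zero outside each neighborhood of $\V$ in $\C$. This proves the last claim.
\end{proof}

The second lemma says that every finite-sample guarantee extends to the sampling closure.

\begin{lemma}\label{lem:transfer}
Fix $n$ and $N$, and let $f$ be a measurable function of the labeled training and test samples with values in $[0,1]$. Suppose $\E f\le\alpha$ under every law \eqref{eq:model}. Then $\E f\le\alpha$ also when the training law is $P$ and the test law is $vP+(1-Pv)(F_0\otimes\delta_0)$, for any $F_0$ and any $v\in\V$ with $Pv\ge1-\bar\epsilon$.
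\end{lemma}

\begin{proof}
Put $t=Pv$ and $J=n+N$. If $t=0$, the law belongs to the model. Otherwise let $\nu=vP/t$, so that $\nu\le\Gamma P$ by Lemma~\ref{lem:lln}. We may generate the test sample by drawing $N$ points from $\nu$ and replacing each by an outlier with probability $1-t$. Integrating out the replacements gives
\[
\E f=\int\bar f\,d(P^n\otimes\nu^N),
\]
where $\bar f:\Z^J\to[0,1]$ depends only on $f$, $t$ and $F_0$.

Fix $\delta>0$. By martingale convergence there is $f_0:\Z^J\to[0,1]$, constant on products of cells of some level $l$, with $\int|\bar f-f_0|\,d(\Gamma P)^J\le\delta$. Draw an auxiliary sample of size $n'\to\infty$ from $P$. By \eqref{eq:closure} and Assumption~\ref{ass:overlap}, with probability tending to one there is $w\in\W$ with $P_{n'}w=1$, $w\le\Gamma$ and
\[
\Big|\int f_0\,d\{P_{n'}^n\otimes(wP_{n'})^N\}-\int f_0\,d(P^n\otimes\nu^N)\Big|\le\delta .
\]
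Here we used that the first integral is a polynomial in the masses of the cells of level $l$.

Next write $\int|\bar f-f_0|\,d(\Gamma P_{n'})^J$ as a sum over $J$-tuples of sample indices. The tuples with distinct indices contribute at most $\delta$ in expectation, and so at most $2\delta$ with probability at least $1/2$. The other tuples contribute at most
\[
J^2\,\frac{\max_{i\le n'}\Gamma(Z_i)}{n'}\,(P_{n'}\Gamma)^{J-1},
\]
which tends to zero almost surely because $P\Gamma<\infty$. So for large $n'$ there is a realization of the auxiliary sample for which $w$ exists and this integral is at most $3\delta$.

Fix such a realization. The training law $P_{n'}$, the weight $tw$ and the outlier law $F_0$ form an instance of \eqref{eq:model}. Thus $\int\bar f\,d\{P_{n'}^n\otimes(wP_{n'})^N\}\le\alpha$. Since $P_{n'}$ and $wP_{n'}$ are at most $\Gamma P_{n'}$, while $P$ and $\nu$ are at most $\Gamma P$, the three approximations give $\E f\le\alpha+5\delta$. Let $\delta\to0$.
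\end{proof}

\subsection{Proof of Theorem \ref{thm:limit}}

\emph{Lower bounds.} For $v\in\I$ let $Q_v=vP+\{G-(vP)_X\}\otimes\delta_0$. Its feature marginal is $G$, so the observed data have the same law under $Q_v$ as under $Q$. Given a valid method, define
\[
\bar\phi(x,y)=\frac1N\sum_j\Pr(y\notin\widehat C_j\mid X_j'=x),
\]
by integrating over the training sample, the other test features and the randomization. The expected size is $\Size(\bar\phi)$, and the left side of \eqref{eq:valid} under $Q_v$ is $P(v\bar\phi)$. By Lemma~\ref{lem:transfer}, $P(v\bar\phi)\le\alpha$ for every $v\in\I$. So $\bar\phi$ is feasible in \eqref{eq:oracle}, which proves (a).

Suppose $\Lambda(\one_O)>\alpha G(O)$. Then $G(O)>0$, and some $v\in\I$ has $P(v\one_O)>\alpha G(O)$. If a sequence of methods flags the points in $O$ up to $o_p(N)$ exceptions, it does so under $Q_v$ as well. Its FDR under $Q_v$ then tends to $P(v\one_O)/G(O)>\alpha$. By Lemma~\ref{lem:transfer}, the methods cannot all control the FDR.

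\emph{Upper bounds.} We first show that, for each rule $\phi$ constant on the cells of some fixed level,
\begin{equation}\label{eq:consistent}
\widehat\Lambda(\phi)\le\Lambda(\phi)+o_p(1).
\end{equation}
All $o_p(1)$ terms below are uniform over plausible $w$. On $\Omega_n$, a plausible $w$ is at most $m\Gamma$, so $w>m^2$ only where $\Gamma>m$. Hence
\[
\beta(w)\le G_N\{x:\max_y\Gamma(x,y)>m\}=o_p(1),\qquad P_n(w-\tilde w)\le P_nw\cdot P_n(\Gamma\one\{\Gamma>m\})=P_nw\cdot o_p(1).
\]
The second plausibility condition gives $P_n\tilde w<1+1/m$. It follows that $P_nw\le1+o_p(1)$ and $P_n(w-\tilde w)=o_p(1)$. Lemma~\ref{lem:lln}, applied to $w/\max(1,P_nw)$, yields $v_w\in\V$ with $d(\tilde wP_n,v_wP)=o_p(1)$. Define
\[
\I_l=\Big\{v\in\V:\ \sum_{A\in\A_l}\{(vP)_X(A)-G(A)\}_+\le\frac1l,\ \ Pv\ge1-\bar\epsilon-\frac1l\Big\}.
\]
For fixed $l$, the plausibility conditions imply that, with probability tending to one, $v_w\in\I_l$ for all plausible $w$. Thus $\widehat\Lambda(\phi)\le\max_{v\in\I_l}P(v\phi)+o_p(1)$. The sets $\I_l$ are compact and decreasing. Their intersection is $\I$, because domination on all members of the partitions implies domination on all Borel sets. So the maximum decreases to $\Lambda(\phi)$, which proves \eqref{eq:consistent}.

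Fix $\delta>0$. Take a nearly optimal rule in \eqref{eq:oracle}, multiply it by a constant slightly less than one, and approximate it by a rule constant on cells. Since $|\Lambda(\phi)-\Lambda(\phi')|\le P(\Gamma|\phi-\phi'|)$, we obtain such a rule $\phi$ with $\Lambda(\phi)<\alpha$ and $\Size(\phi)\le\Size^*+\delta$. By \eqref{eq:consistent}, its values rounded down to multiples of $1/m$ are eligible in step 2 with probability tending to one. Rounding adds at most $K/m$ to the size. The chosen rule therefore has empirical size at most $\Size^*+\delta+o_p(1)$. Sizes are bounded by $K$, so this bound together with (a) proves (b).

If $\Lambda(\one_O)<\alpha G(O)$, approximate $O$ by a union $O'$ of members of some $\A_l$, with $\Lambda(\one_{O'})<\alpha G(O')$ and $G(O')\ge G(O)-\delta$. By \eqref{eq:consistent}, $O'$ is eligible in step 3 with probability tending to one. This completes (c). \qed

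\subsection{Proof of Theorem \ref{thm:budget}}

(a) Group the data sets according to their multiset of $n+N$ features. Each group is finite, and each constraint in \eqref{eq:within} involves one group only. The budgets on a group form a compact convex set. Suppose that on some group no budget satisfies all the constraints. By compactness, finitely many of them are already incompatible. By the minimax theorem for finite-dimensional convex sets, some convex combination of these is strictly violated by every budget.

Since $\W$ is a convex cone, the terms with the same $(j,B,x'_{-j})$ combine into one weight $w_{j,B,x'_{-j}}\in\W$, taken to be zero if there are no such terms. Given $D$ and $y$, let $u=(x_j',y)$ and $B=T\cup\{u\}$. Define $\nu_j(D,y)$ as $w_{j,B,x'_{-j}}(u)$ times the multiplicity of $u$ in $B$, and put $\nu(D)=\max_j\sum_y\nu_j(D,y)$. The violation says that
\[
\sum_{D,j,y}\nu_j(D,y)e_j(y;D)>\max_b\sum_{D,j,y}\nu_j(D,y)b_j(D)=\sum_D\nu(D)=:c .
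\]
In particular $c>0$. Draw $D$ with probability $\nu(D)/c$. Given $D$, independently for each $j$, let $Y_j'=y$ with probability $\nu_j(D,y)/\nu(D)$, and let $Y_j'=0$ with the remaining probability. Then $\Pr(D,Y_j'=y)=\nu_j(D,y)/c$. This law is $\W$-exchangeable, with weights $w_{j,B,x'_{-j}}$, and it violates \eqref{eq:evalue}. So a suitable budget exists on every group.

For measurability, take on each group the budget of least Euclidean norm. It is the limit of the least-norm solutions for increasing finite subsets of $\W_0$.

(b) Choose $\phi$ with $\Lambda(\phi)<\alpha$ and $\Size(\phi)\le\Size^*+\delta/2$. The set $\V$ is compact, and it is convex because $\W$ is. For a function that is continuous and affine in each of two arguments, the maximum over a compact convex set commutes with the infimum over a convex set \citep{Sion}. With $h$ ranging over bounded nonnegative functions of $x$, this gives
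\[
\inf_h\Big[Gh+\max_{v\in\V}P\{v(\phi-h)\}\Big]=\max_{v\in\V}\Big[P(v\phi)+\inf_h\{Gh-(vP)_Xh\}\Big]=\Lambda(\phi).
\]
The last equality holds because the inner infimum is $0$ when $(vP)_X\le G$ and $-\infty$ otherwise. So there is $h_0$ with $Gh_0+c<\alpha$, where $c=\max_{v\in\V}P\{v(\phi-h_0)\}\ge0$. Put $h=h_0+c+2\eta$, with $\eta>0$ small enough that $Gh<\alpha$.

By Lemma~\ref{lem:lln} and ($*$), with probability tending to one every $w\in\W$ with $P_nw=1$ satisfies $P_n\{w(\phi-h)\}\le-\eta$ and $w\le\Gamma$. Fix $j$. With probability tending to one we then have, for all $y$ and all such $w$,
\[
\sum_{u\in B}w(u)\{\phi(u)-h(x_u)\}\le-n\eta+\max_y\Gamma(X_j',y)\le0 .
\]
On $\Omega_n$, weights with $P_nw=0$ vanish identically. Also $\|h\|_\infty+h_{-j}\le\alpha N$ with probability tending to one. On these events $\alpha Ne_j(y;D)\ge\phi(X_j',y)$ for all $y$. By symmetry in $j$, the expected size is at most $\Size(\phi)+o(1)$. \qed

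\subsection{Proof of Theorem \ref{thm:many}}

(a) Consider one class, and write $r=n_k$, $a=a_k$, $q=F_k\{x:(x,k)\in R\}\le1-a$ and $\zeta=A_k(R)/(H_k+1)$. If $\xi\sim\mathrm{Bin}(i,a)$, shifting the index in the binomial sum gives
\[
\E\frac1{\xi+1}=\frac{1-(1-a)^{i+1}}{(i+1)a},\qquad \E\frac1{(\xi+1)\cdots(\xi+l)}\le\frac1{(i+1)\cdots(i+l)a^l}.
\]
Let $\xi_i\sim\mathrm{Bin}(r-i,a)$. Conditioning on one or two given training points being in $R$,
\[
\E\zeta=\frac qa\{1-(1-a)^r\},\qquad \E\zeta^2=rq\,\E(\xi_1+1)^{-2}+r(r-1)q^2\,\E(\xi_2+1)^{-2},
\]
where the last term is absent if $r=1$. We use the two bounds
\[
\frac1{(\xi+1)^2}\le\frac2{(\xi+1)(\xi+2)},\qquad \frac1{(\xi+1)^2}\le\frac1{(\xi+1)(\xi+2)}+\frac3{(\xi+1)(\xi+2)(\xi+3)} .
\]
The first, applied to both terms, gives $\E\zeta^2\le3q/a^2$. Applying the second to the last term instead, and using $(1-a)^r\le1/\{(r+1)a\}$, gives
\[
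\Var\,\zeta\le\frac{2q}{(r+1)a^2}+\frac{3q^2}{(r+1)a^3}+\frac{2q^2(1-a)^r}{a^2}\le\frac{5q}{(r+1)a^3}.
\]

Now $V(R)=\sum_kM_k\zeta_k$. The $\zeta_k$ are independent of each other and of the multinomial counts $M_k$. So $\E V(R)\le\mu$. With $\omega=\max_kN\bar\pi_k/n_k$, conditioning on the $\zeta_k$ gives
\[
\Var\,V(R)\le N\sum_kG(S_k)\E\zeta_k^2+N^2\sum_kG(S_k)^2\Var\,\zeta_k\le\frac{(3+5\omega)\mu}{\min_ka_k}\le5\kappa\mu .
\]
By Chebyshev's inequality, $V(R)\le\mu+\sqrt{5\kappa\mu/\eta}$ except with probability $\eta$.

It remains to bound the correction. Let $\ell=\log(K/\eta)\ge1$. Since $\E e^{M_y}\le e^{2\E M_y}$, we have $M_y\le2NG(S_y)+\ell$ for all $y$, except with probability $\eta$. Chernoff's bound gives $\Pr(H_y\le n_ya_y/2)\le e^{-\ell}$ when $n_ya_y\ge8\ell$. Thus $H_y\ge\max\{1,n_ya_y/(8\ell)\}$ for all $y$, except with probability $\eta+\sum_k(1-a_k)^{n_k}$. On these events $(M_y+1)/H_y\le16(1+\omega)\ell$ and $A_y(R)/H_y\le8\ell/a_y$. Therefore
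\[
V_y(R)-V(R)=\frac{M_y+1}{H_y}+\frac{A_y(R)}{H_y}+\frac{M_yA_y(R)}{H_y(H_y+1)}\le152\,\kappa\ell^2 .
\]

(b) For $R=O$ in \eqref{eq:example} we have $a_k=1-q$, $\kappa\le4$ and $\mu\le\alpha N\epsilon/2$. Also $\sum_k(1-a_k)^{n_k}=Kq^r$ and $M(O)\ge N\epsilon\{1-o_p(1)\}$. If $Kq^r\to0$, part (a) with arbitrarily small fixed $\eta$ shows that $\max_yV_y(O)\le\alpha M(O)$ with probability tending to one. On this event all test points in $O$ are flagged.

For the converse, define an alternative law for each $k$. Replace $F_k$ by $F_0$, and give class $k$ the test proportion $\epsilon+(1-\epsilon)q/K$. Let the outliers have law $U_k$ and proportion $(1-\epsilon)(1-q)/K$. Leave the other classes unchanged. The test feature distribution is the same as in \eqref{eq:example}, but now the outliers are exactly the test points in $S_k$.

Let $\mathcal J$ be the set of classes whose $r$ training points all lie in $O$. The observed data under alternative $k$ have density $q^{-r}\one\{k\in\mathcal J\}$ relative to \eqref{eq:example}. Let $\mathcal E$ be the event that something is flagged, and let $f_k$ be the fraction of flagged points in $S_k$. FDR control under alternative $k$ says that
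\[
q^{-r}\,\E\big[\one_{\mathcal E}\one\{k\in\mathcal J\}(1-f_k)\big]\le\alpha ,
\]
with the expectation under \eqref{eq:example}. Average over $k$, use $\sum_kf_k\le1$, and put $\lambda=Kq^r$. Since $|\mathcal J|\sim\mathrm{Bin}(K,q^r)$,
\[
\alpha\ge\E\Big[\one_{\mathcal E}\frac{|\mathcal J|-1}\lambda\Big]\ge\Pr(\mathcal E)-\lambda^{-1/2}-\lambda^{-1}.
\]
If $\lambda\to\infty$, this gives $\Pr(\mathcal E)\le\alpha+o(1)$. \qed

\begin{thebibliography}{99}\small
\bibitem[Angelopoulos et~al.(2024)]{ABB} Angelopoulos, A.~N., Barber, R.~F. \& Bates, S. (2024), Theoretical foundations of conformal prediction, arXiv:2411.11824.
\bibitem[Barber et~al.(2021)]{BCRT} Barber, R.~F., Cand\`es, E.~J., Ramdas, A. \& Tibshirani, R.~J. (2021), The limits of distribution-free conditional predictive inference, \emph{Information and Inference} 10.
\bibitem[Bates et~al.(2023)]{Bates} Bates, S., Cand\`es, E., Lei, L., Romano, Y. \& Sesia, M. (2023), Testing for outliers with conformal p-values, \emph{Ann. Statist.} 51.
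\bibitem[Berger and Boos(1994)]{BB} Berger, R.~L. \& Boos, D.~D. (1994), P values maximized over a confidence set for the nuisance parameter, \emph{J. Amer. Statist. Assoc.} 89.
\bibitem[Blanchard et~al.(2010)]{BLS} Blanchard, G., Lee, G. \& Scott, C. (2010), Semi-supervised novelty detection, \emph{J. Mach. Learn. Res.} 11.
\bibitem[Cauchois et~al.(2024)]{CGAD} Cauchois, M., Gupta, S., Ali, A. \& Duchi, J.~C. (2024), Robust validation: confident predictions even when distributions shift, \emph{J. Amer. Statist. Assoc.} 119.
\bibitem[Chapman(1951)]{Chapman} Chapman, D.~G. (1951), Some properties of the hypergeometric distribution with applications to zoological sample censuses, \emph{Univ. California Publ. Statist.} 1.
\bibitem[Cherian et~al.(2024)]{CGC} Cherian, J.~J., Gibbs, I. \& Cand\`es, E.~J. (2024), Large language model validity via enhanced conformal prediction methods, \emph{NeurIPS}.
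\bibitem[Choi(2026)]{Choi} Choi, S. (2026), Robust conformal selection under fine-label shift, arXiv:2612.42479.
\bibitem[Fithian and Lei(2022)]{FL} Fithian, W. \& Lei, L. (2022), Conditional calibration for false discovery rate control under dependence, \emph{Ann. Statist.} 50.
\bibitem[Gibbs et~al.(2025)]{GCC} Gibbs, I., Cherian, J.~J. \& Cand\`es, E.~J. (2025), Conformal prediction with conditional guarantees, \emph{J. R. Stat. Soc. B} 87.
\bibitem[Guan and Tibshirani(2019)]{GT} Guan, L. \& Tibshirani, R. (2019), Prediction and outlier detection in classification problems, arXiv:1905.04396; \emph{J. R. Stat. Soc. B} 84 (2022).
\bibitem[Ignatiadis et~al.(2024)]{IWR} Ignatiadis, N., Wang, R. \& Ramdas, A. (2024), Compound e-values and empirical Bayes, arXiv preprint.
\bibitem[Ji et~al.(2023)]{JLS} Ji, W., Lei, L. \& Spector, A. (2023), Model-agnostic covariate-assisted inference on partially identified causal effects, arXiv preprint.
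\bibitem[Jin and Cand\`es(2023)]{JC} Jin, Y. \& Cand\`es, E.~J. (2023), Model-free selective inference under covariate shift via weighted conformal p-values, arXiv preprint.
\bibitem[Jin et~al.(2023)]{JRC} Jin, Y., Ren, Z. \& Cand\`es, E.~J. (2023), Sensitivity analysis of individual treatment effects: a robust conformal inference approach, \emph{Proc. Natl. Acad. Sci.} 120.
\bibitem[Lei and Cand\`es(2021)]{LC} Lei, L. \& Cand\`es, E.~J. (2021), Conformal inference of counterfactuals and individual treatment effects, \emph{J. R. Stat. Soc. B} 83.
\bibitem[Li et~al.(2026)]{LHM} Li, M., Han, K. \& Ma, Y. (2026), From matrix inversion to constraints: provably tighter confidence regions for importance weights in label shift, arXiv:2609.14802.
\bibitem[Luo et~al.(2022)]{LFL} Luo, Y., Fithian, W. \& Lei, L. (2022), Improving knockoffs with conditional calibration, arXiv preprint.
\bibitem[Marandon et~al.(2024)]{MLMR} Marandon, A., Lei, L., Mary, D. \& Roquain, E. (2024), Adaptive novelty detection with false discovery rate guarantee, \emph{Ann. Statist.} 52.
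\bibitem[Park et~al.(2022)]{Park} Park, S., Dobriban, E., Lee, I. \& Bastani, O. (2022), PAC prediction sets under covariate shift, \emph{ICLR}.
\bibitem[Podkopaev and Ramdas(2021)]{PR} Podkopaev, A. \& Ramdas, A. (2021), Distribution-free uncertainty quantification for classification under label shift, \emph{UAI}.
\bibitem[Qiu et~al.(2023)]{QDT} Qiu, H., Dobriban, E. \& Tchetgen Tchetgen, E. (2023), Prediction sets adaptive to unknown covariate shift, \emph{J. R. Stat. Soc. B} 85.
\bibitem[Si et~al.(2024)]{Si} Si, W., Park, S., Lee, I., Dobriban, E. \& Bastani, O. (2024), PAC prediction sets under label shift, \emph{ICLR}.
\bibitem[Sion(1958)]{Sion} Sion, M. (1958), On general minimax theorems, \emph{Pacific J. Math.} 8.
\bibitem[Storey(2002)]{Storey} Storey, J.~D. (2002), A direct approach to false discovery rates, \emph{J. R. Stat. Soc. B} 64.
\bibitem[Tibshirani et~al.(2019)]{TBCR} Tibshirani, R.~J., Barber, R.~F., Cand\`es, E.~J. \& Ramdas, A. (2019), Conformal prediction under covariate shift, \emph{NeurIPS}.
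\bibitem[Tibshirani et~al.(2026)]{TBR} Tibshirani, R.~J., Barber, R.~F. \& Ramdas, A. (2026), Conformal prediction through the lens of hypothesis testing: universality, impossibility, and optimality, arXiv:2608.27310.
\bibitem[Vovk et~al.(2005)]{VGS} Vovk, V., Gammerman, A. \& Shafer, G. (2005), \emph{Algorithmic Learning in a Random World}, Springer.
\bibitem[Wang and Ramdas(2022)]{WR} Wang, R. \& Ramdas, A. (2022), False discovery rate control with e-values, \emph{J. R. Stat. Soc. B} 84.
\bibitem[Yang et~al.(2024)]{YKT} Yang, Y., Kuchibhotla, A.~K. \& Tchetgen Tchetgen, E. (2024), Doubly robust calibration of prediction sets under covariate shift, \emph{J. R. Stat. Soc. B} 86.
\end{thebibliography}
\end{document}
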